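\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[bookmarks=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Large solutions in fractionally damped nonlinear acoustics:\\ absence of shock fronts and formation of point singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

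\begin{document}
\maketitle

\begin{abstract}
We consider quasilinear pressure and shear waves with time-fractional damping of order $\alpha\in(0,1)$, in up to three space dimensions and for data of arbitrary size. The stored energy is uniformly convex. This covers the fractional Westervelt equation as long as the pressure remains in a compact range of non-degeneracy.

We prove that damping of any order and any strength rules out shock fronts. Global weak solutions exist, and the pressure or strain is locally H\"older continuous outside a closed subset of space--time of Hausdorff dimension at most $d-2\alpha/(2-\alpha)$. For $\alpha$ close to one this set is empty. On the torus, smooth sources of any size then produce unique global smooth solutions.

The singular set is not always empty. For Abel kernels with small $\alpha$ and $d=2,3$, we construct a smooth isotropic material in which a shear wave, started from rest by a smooth source, focuses into a conical singularity in finite time.
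\end{abstract}

\section{Introduction}
This paper concerns solutions of arbitrary size to quasilinear wave equations with fractional damping. We write these equations as the first-order system
\begin{equation}\label{eq:system}
\left\{\begin{array}{ll}
w_t=Bv &\text{on } (0,\infty)\times\Omega,\\
v_t+\partial_t\big(k*B^*\sigma(w)\big)=g &\text{on } (0,\infty)\times\Omega,\\
(w,v)(0)=(Bu_0,v_0) &\text{on } \Omega.
\end{array}\right.
\end{equation}
Here $d\le3$, and $\Omega$ is either a bounded $C^{1,1}$ domain in $\R^d$ or a flat $d$-dimensional torus. The memory kernel $k$ behaves like $t^{-\alpha}$ near $t=0$, where $0<\alpha<1$. The stress $\sigma=DF$ derives from a convex energy $F$. With the displacement $u=u_0+1*v$ we have $w=Bu$ and $v=u_t$. The operator $B$ is defined on a space $V$, which is embedded in a closed subspace $H$ of $L^2$. We treat two choices.
\begin{itemize}
\item[(P)] \emph{Pressure waves:} $B=\dv$, $H=\nabla H^1_0(\Omega)$ and $V=\nabla(H^2\cap H^1_0)(\Omega)$. With $f=\sigma^{-1}$, the pressure $p=\sigma(w)$ solves
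\[
f(p)_{tt}-\partial_t(k*\Delta p)=\dv g,\qquad p|_{\partial\Omega}=0 .
\]
\item[(S)] \emph{Shear waves:} $B=\nabla$, $H=L^2(\Omega)$ and $V=H^1_0(\Omega)$. The scalar function $u$ solves
\[
u_{tt}-\partial_t\big(k*\dv\sigma(\nabla u)\big)=g,\qquad u|_{\partial\Omega}=0 .
\]
\end{itemize}
On the torus we drop the boundary conditions and work with functions of mean zero.

We obtain three kinds of results.
\begin{itemize}
\item Theorems \ref{th:exist} and \ref{th:partial} hold for every $\alpha\in(0,1)$. They give global solutions for large data, with a singular set of codimension greater than one in space--time. In particular, there are no shock fronts.
\item Theorem \ref{th:full} shows that there are no interior singularities at all if $\alpha$ is close to one.
\item Theorem \ref{th:blowup} shows that point singularities can form in dimensions two and three if $\alpha$ is close to zero.
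\end{itemize}

\subsection{Motivation of the model}
For $k=c^2+\cK$, $f(p)=p-\kappa p^2$ and $g=g_0-\cK\nabla p(0)$, case (P) is the fractionally damped Westervelt equation
\begin{equation}\label{eq:west}
(p-\kappa p^2)_{tt}-c^2\Delta p-\cK*\Delta p_t=\dv g_0 ;
\end{equation}
see \cite{KMN,PH}. Case (S) describes antiplane shear in a viscoelastic medium \cite{En95}. For the Abel kernel $k=t^{-\alpha}/\Gamma(1-\alpha)$, it is the quasilinear diffusion-wave equation of order $2-\alpha$ in time.

Undamped sound waves steepen into shocks. Fractional damping attenuates a frequency $\omega$ in the acoustic range at a rate proportional to $\omega^{1+\alpha}$, which grows more slowly than the classical $\omega^2$. It is therefore natural to ask whether fractional damping still prevents shocks, and whether it also prevents singularities caused by focusing. Results for short times or small data cannot decide either question.

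\subsection{Related mathematical literature}
Local well-posedness of \eqref{eq:west} is proved in \cite{BBP,KMN,KR}. Our starting point is the work of Lehner and Meliani \cite{LM} on the local theory of a first-order acoustic system with completely monotone memory. In their system the memory acts through an additional Laplacian. In \eqref{eq:system} it acts on the flux, so that \eqref{eq:west} is recovered exactly. Global solutions for small data are known for a fractionally damped Jordan--Moore--Gibson--Thompson equation \cite{MS} and for strongly damped models; see \cite{BW} and the references there.

Large data have been studied for (S) in the theory of Volterra equations. Weak solutions for singular kernels go back to Engler \cite{En91} and, for $d=1$, Gripenberg \cite{Gr94}. For $\alpha\ge1/2$, solutions with integrable $\dv\sigma(\nabla u)$ were found in \cite{Gr93} for $d=1$ and in \cite{En95} in several dimensions. Engler \cite{En96} obtained global smooth solutions for $d=1$ and $\alpha>2/3$. For $d\ge2$ we know of no earlier result on continuity of the pressure or strain for large data, and of no example of breakdown under our assumptions. For time order \emph{below} one, Zacher proved a De Giorgi--Nash theorem \cite{Za13} and global strong solvability \cite{Za12}. That theory relies on a maximum principle, which is not available for the order $2-\alpha$.

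Several of our tools have predecessors. Time regularity is extracted from convexity in the spirit of \cite{En91,En96,Gr93}, and we claim no novelty for the existence of weak solutions as such. Partial regularity by compactness is classical for elliptic systems \cite{Gi}. Our choice of blow-up radii follows Serra \cite{Se}, and the use of fractional differentiability to measure a singular set follows Mingione \cite{Mi}. Fitting an equation to a self-similar profile is a familiar source of counterexamples for parabolic systems; see, e.g., \cite{Mo}.

\subsection{Examples of relevant kernels}
Our results apply to $k=c^2+\cK$ with $c\ge0$, where $\cK$ is any positive multiple of
\begin{itemize}
\item the Abel kernel $t^{-\alpha}$,
\item the tempered Abel kernel $t^{-\alpha}e^{-at}$ with $a>0$,
\item the Mittag-Leffler kernel $t^{-\alpha}E_{a,1-\alpha}(-t^a)$ with $0<a\le1-\alpha$.
\end{itemize}
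These are the singular kernels listed in \cite{LM}, where the order of the Abel kernel is our $1-\alpha$. Kernels that are smooth at $t=0$ are excluded. For these, large solutions can break down already in one dimension \cite{Da}.

\subsection{Main results}
\begin{assumption}\label{as:kernel}
The kernel $k$ is completely monotone on $(0,\infty)$, and $t^\alpha k(t)\to b/\Gamma(1-\alpha)$ as $t\to0$, for some $\alpha\in(0,1)$ and $b>0$.
\end{assumption}
\begin{assumption}\label{as:law}
The energy $F$ is of class $C^2$ with $D^2F$ Lipschitz. Moreover, $F(0)=0$, $DF(0)=0$ and $\lambda I\le D^2F\le\Lambda I$, where $0<\lambda\le\Lambda$.
\end{assumption}
\begin{assumption}\label{as:data}
The data satisfy $u_0\in V$, $B^*\sigma(Bu_0)\in H$ and $v_0\in H\cap L^6$. The source $g$ is measurable with values in $H\cap L^6$, and $\|g(t)\|_{L^6}\le C(1+t^{-\alpha})$.
\end{assumption}
Throughout, we put
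\[
\beta=2-\alpha\in(1,2),\qquad \gamma=\beta/2\in(\tfrac12,1).
\]
The solution space is
\[
\cU=\bigcap_{1<s<1+\alpha}H^{s/2}_\loc(\R;V)\cap H^{\gamma+s/2}_\loc(\R;H).
\]
We call $u$ a \emph{solution} of \eqref{eq:system} if $u-u_0$, extended by zero to $t<0$, belongs to $\cU$ and
\begin{equation}\label{eq:weak}
u_t+k*B^*\sigma(Bu)=v_0+1*g\qquad\text{in $V^*$ for a.e.\ }t>0 .
\end{equation}

\begin{theorem}[Global solutions]\label{th:exist}
Under Assumptions \ref{as:kernel}--\ref{as:data}, system \eqref{eq:system} has a solution. Suppose that $\bar u\in H^1(0,T;V)$ satisfies $\bar u(0)=u_0$ and \eqref{eq:weak} on $(0,T)$, and that
\[
\bar u_t\in H^{(1-\alpha)/2}(0,T;H),\qquad B\bar u_t\in L^\infty((0,T)\times\Omega).
\]
Then every solution coincides with $\bar u$ on $(0,T)$.
\end{theorem}

A point of $(0,\infty)\times\Omega$ is \emph{regular} if $\nabla u$ is H\"older continuous in a neighbourhood of it. The same is then true of $w$ and $\sigma(w)$. The remaining points form the relatively closed \emph{singular set} $\cS$.

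\begin{theorem}[Absence of shock fronts]\label{th:partial}
Under Assumptions \ref{as:kernel}--\ref{as:data}, the singular set of every solution satisfies
\begin{equation}\label{eq:dim}
\dim\cS\le d-\frac{2\alpha}{2-\alpha},
\end{equation}
and $\cS$ is empty if the right-hand side is negative. The Hausdorff dimension may be taken either in the metric $\max\{|t-t'|^\gamma,|x-x'|\}$ or in the Euclidean metric.
\end{theorem}
A shock front is a hypersurface in $\R^{1+d}$ and has dimension $d$, so \eqref{eq:dim} excludes it. By projection, it also follows that for almost every $x$ the point $(t,x)$ is regular for all $t>0$. For $d=1$ the bound is negative exactly when $\alpha>2/3$, which is the threshold of \cite{En96}.

\begin{theorem}[Full regularity for orders close to one]\label{th:full}
There is $\alpha_1<1$, depending only on $d$ and $\Lambda/\lambda$, with the following property. If Assumptions \ref{as:kernel}--\ref{as:data} hold with $\alpha>\alpha_1$, then $\cS=\emptyset$ for every solution.

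If, in addition, $\Omega$ is a torus, $F\in C^\infty$, $u_0=v_0=0$ and $g\in C_c^\infty((0,\infty)\times\Omega)$, then the solution is unique and belongs to $C^\infty([0,\infty)\times\Omega)$.
\end{theorem}
The threshold $\alpha_1$ depends neither on the size of the data nor on the strength $b$ of the damping. The next theorem shows that a restriction on $\alpha$ is needed.

\begin{theorem}[Point singularities for orders close to zero]\label{th:blowup}
Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded $C^{1,1}$ domain containing $0$. There is $\alpha_0>0$ such that the following holds in case \textup{(S)} for every $\alpha\in(0,\alpha_0)$ and $k=t^{-\alpha}/\Gamma(1-\alpha)$.

There exist a radial $F\in C^\infty(\R^d)$ satisfying Assumption \ref{as:law}, a source $g\in C_c^\infty((0,\infty)\times\Omega)$ and numbers $T,W_\infty>0$ such that every solution with $u_0=v_0=0$ is smooth on $([0,T]\times\overline\Omega)\setminus\{(T,0)\}$, has bounded gradient there, and satisfies
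\[
\nabla u(T,x)=W_\infty\,\frac{x}{|x|}\qquad\text{for small }x\ne0 .
\]
\end{theorem}

\begin{remark}[The Westervelt equation]
Let $p$ be a classical solution of \eqref{eq:west} on $[0,T)$ with data as in Assumption \ref{as:data}. Suppose that its values lie in a compact interval $I\ni0$ on which $1-2\kappa p>0$. We may change $f$ outside a neighbourhood of $I$ so that Assumption \ref{as:law} holds. By Theorem \ref{th:exist}, $p$ is then the restriction of a global solution of the modified problem. Hence $p$ extends continuously to $\{T\}\times\Omega$ outside a set obeying \eqref{eq:dim}. For the periodic problem of Theorem \ref{th:full} and $\alpha>\alpha_1(d,\kappa,I)$, the solution of \eqref{eq:west} continues smoothly beyond $T$.
\end{remark}

\subsection{Organisation of the paper}
Section \ref{se:prelim} fixes notation and puts (P) and (S) in a common form. Section \ref{se:analysis} contains the proofs of Theorems \ref{th:exist}, \ref{th:partial} and \ref{th:full}, and Section \ref{se:blowup} that of Theorem \ref{th:blowup}. Two lemmas on kernels are proved in Appendix \ref{app:kernel}. Appendix \ref{app:smooth} passes from continuity to smoothness on the torus.

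\section{Notation and Preliminaries}\label{se:prelim}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2$ in space, and $\langle\cdot,\cdot\rangle$ for duality in space--time. A hat denotes the Laplace transform. Convolution means $(J*y)(t)=\int_0^\infty J(\tau)y(t-\tau)\dd\tau$, where functions given for $t>0$ are extended by zero. We use the operators
\[
\cD_Jy=\partial_t(J*y),\qquad \cL_Ju=\cD_Ju_t,\qquad \partial^\tau y(t)=\frac{y(t)-y(t-\tau)}{\tau},
\]
and the kernel $j_\alpha(t)=t^{\alpha-1}/\Gamma(\alpha)$. For $X=(t,x)$ we set
\[
Q_r(X)=(t-r^{1/\gamma},t+r^{1/\gamma})\times B_r(x),\qquad Q_r=Q_r(0).
\]
These are the balls of the metric in Theorem \ref{th:partial}.

Replacing $(k,F)$ by $(k/b,bF)$ and dilating $x$ and $u$ by a common factor leaves $\Lambda/\lambda$ unchanged. Except in Section \ref{se:blowup}, we therefore assume that $b=\lambda=1$. The embedding $V\subset H$ is dense and compact, and $\|Bu\|$ is equivalent to the $H^1$ norm on $V$.

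\begin{lemma}\label{le:resolvent}
There is a completely monotone $j\in L^1_\loc([0,\infty))$ with $j*k=1$. As $t\to0$, we have $j^{(i)}(t)/j_\alpha^{(i)}(t)\to1$ for $i=0,1,2$. As $|z|\to\infty$ in $\re z>0$, we have $z^\alpha\hat j(z)\to1$ and $z\hat j'(z)=O(|z|^{-\alpha})$.
\end{lemma}

\begin{lemma}\label{le:coercive}
Let $J\ge0$ be non-increasing and locally Lipschitz on $(0,\infty)$, with $|J'(t)|\le Ct^{\alpha-2}$ near $0$. Let $y$ take values in a Hilbert space. Assume that $y=0$ for $t<0$ or that $J$ has bounded support. If $y\in W^{1,1}_\loc(\R)$, then $2(\cD_Jy,y)\ge\cD_J\|y\|^2$ a.e. If $y\in H^{(1-\alpha)/2}_\loc(\R)$, then $\cD_Jy\in H^{-(1-\alpha)/2}_\loc(\R)$ and
\begin{equation}\label{eq:coercive}
2\langle\cD_Jy,\chi y\rangle\ge-\int\chi'\,\big(J*\|y\|^2\big)\dd t\qquad\text{for }0\le\chi\in C_c^\infty(\R).
\end{equation}
\end{lemma}
Both lemmas are standard; proofs are given in Appendix \ref{app:kernel}.

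Applying $\cD_j$ to \eqref{eq:weak} gives $\cL_ju+B^*\sigma(Bu)=h$ for $t>0$, where
\[
h=jv_0+j*g\in L^\infty_\loc\big((0,\infty);H\cap L^6\big).
\]
In case (P), $\cL_ju-h=\nabla\pi$ for a distribution $\pi$ in time with values in $H^1_0$. Testing with $\nabla\phi\in V$ gives $(p-\pi,\Delta\phi)=0$, and hence $\nabla\pi=\nabla p$. Define
\begin{equation}\label{eq:G}
G=F\quad\text{in case (S)},\qquad G(A)=F(\tr A)+\tfrac12\big(|A|^2-(\tr A)^2\big)\quad\text{in case (P)}.
\end{equation}
Then $I\le D^2G\le d\Lambda I$. In case (P) the matrix $\nabla u$ is symmetric, so $\Delta u=\nabla\dv u$ and $\dv DG(\nabla u)=\nabla p$. In both cases we obtain, in the sense of distributions,
\begin{equation}\label{eq:common}
\cL_ju=\dv DG(\nabla u)+h\qquad\text{on }(0,\infty)\times\Omega .
\end{equation}

We use three classical facts.
\begin{enumerate}[(F1)]
\item There is $\delta_0=\delta_0(d,\Lambda)\in(0,\frac14]$ with the following property. Let $Y,\nabla Y\in L^2_\loc(\R^{1+d})$ and $Y_t=\dv(a\nabla Y)$, where $a$ is measurable and symmetric with $I\le a\le\Lambda I$. If the mean of $|Y|^2$ over $(-R^2,R^2)\times B_R$ is $O(R^{2\delta})$ as $R\to\infty$ for some $\delta<\delta_0$, then $Y$ is constant. This follows by scaling from the interior H\"older estimate \cite{Mos}.
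\item Let $\Psi\ge0$ be bounded on $[L,2L]$ and let $m>0$. If $\Psi(a)\le\frac12\Psi(a')+K(a'-a)^{-m}$ whenever $L\le a<a'\le2L$, then $\Psi(L)\le C_mKL^{-m}$; see \cite[Lemma 6.1]{Gi}.
\item If the $L^2$ mean oscillation of a function over $Q_r(X)$ is at most $Kr^\delta$ for all small $r$ and all $X$ near $X_0$, where $\delta>0$, then the function is H\"older continuous near $X_0$; see \cite{DP}.
\end{enumerate}

\section{Existence and regularity analysis}\label{se:analysis}
The usual energy estimate bounds $\nabla u$ in $L^2$, which does not exclude jumps. We first gain more than half a time derivative of $\nabla u$. We then rescale around a singular point. The main difficulty there is that a small cylinder is influenced by the entire history above its base, and the solution may have concentrated in that thin region. We treat the distant history as a source term in the second-order equation. Its kernel then decays like $t^{-1-2\gamma}$, which compensates for any such concentration when $d\le3$.

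\subsection{Global solutions}
\begin{proof}[Proof of Theorem \ref{th:exist}]
We use a Galerkin approximation and proceed in four steps.

\subsubsection*{Step (i): Approximate solutions}
Let $V_N$ be increasing finite-dimensional subspaces with dense union in $V$. Let $P_N:V^*\to V_N$ extend the orthogonal projection in $H$. We seek $u=u_0+U$, with $U(t)\in V_N$ and $U(0)=0$, such that
\begin{equation}\label{eq:galerkin}
U_t+k*P_NB^*\sigma(Bu)=\bar v:=P_N(v_0+1*g).
\end{equation}
This Volterra equation has a globally Lipschitz nonlinearity, so it has a solution $U\in C^1([0,\infty);V_N)$. The function $y=U_t-\bar v$ lies in $W^{1,1}_\loc$, vanishes at $0$, and satisfies $\cD_jy+P_NB^*\sigma(Bu)=0$. Testing with $U_t=y+\bar v$ and using Lemma \ref{le:coercive}, we find
\[
\int_\Omega F(Bu(T))\dd x+\tfrac12\big(j*\|y\|^2\big)(T)\le\int_\Omega F(Bu_0)\dd x-\big((j*y)(T),\bar v(T)\big)+\int_0^T(j*y,g)\dd t .
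\]
Since $\|j*y\|^2\le C(1+t)\,j*\|y\|^2$, taking the supremum in time gives
\begin{equation}\label{eq:energy}
\|U(t)\|_V^2\le C(1+t)^3 .
\end{equation}
Here and below, constants are independent of $N$.

\subsubsection*{Step (ii): Fractional differentiability}
Put $W=BU$ and $S=\sigma(Bu)-\sigma(Bu_0)$, both extended by zero to $t<0$. On the line $z=1+i\omega$, equation \eqref{eq:galerkin} reads
\begin{equation}\label{eq:laplace}
z^2\hat j\,\hat U+P_NB^*\hat S=P_N\eta,\qquad \eta=\hat j\,(v_0+\hat g)-z^{-1}B^*\sigma(Bu_0),
\end{equation}
and $\|\eta\|\le C|z|^{-\alpha}$. Fix $s\in(1,1+\alpha)$. Then $2<\beta+s<3$, so Lemma \ref{le:resolvent} gives $\re(z^{2+s}\hat j)\le-c|z|^{\beta+s}$ for large $|\omega|$. We take the scalar product of \eqref{eq:laplace} with $\hat U$, multiply by $z^s$ and take real parts. Young's inequality yields
\begin{equation}\label{eq:freq}
c|z|^{\beta+s}\|\hat U\|^2\le\re\big[z^s(\hat S,\hat W)\big]+C\|\hat U\|^2+C|z|^{s-\alpha-2}.
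\end{equation}
The last two terms have bounded integrals in $\omega$, by \eqref{eq:energy} and because $s<1+\alpha$.

For the first term on the right we use the identity
\[
z^s=\frac1{\Gamma(-s)}\int_0^\infty(e^{-\tau z}-1+\tau z)\frac{\dd\tau}{\tau^{1+s}},\qquad\Gamma(-s)>0 .
\]
For fixed $N$, both $e^{-t}S$ and $e^{-t}W$ belong to $H^1(\R;L^2)$. The theorems of Fubini and Plancherel therefore give
\begin{equation}\label{eq:plancherel}
\frac{\Gamma(-s)}{2\pi}\int_\R z^s(\hat S,\hat W)\dd\omega=\int_0^\infty\!\!\int_\R e^{-2t}\big(S(t-\tau)-S(t)+\tau S_t(t),W(t)\big)\dd t\frac{\dd\tau}{\tau^{1+s}} .
\end{equation}
Let $F^*$ be the Legendre transform of $F$, write $\sigma_0=\sigma(Bu_0)$, and put
\[
\Phi(t)=\int_\Omega\big[F^*(\sigma_0+S(t))-F^*(\sigma_0)-Bu_0\cdot S(t)\big]\dd x .
\]
Then $0\le\Phi\le\frac12\|S\|^2$ and $\Phi'=(S_t,W)$. Uniform convexity gives
\[
\big(S(t-\tau)-S(t),W(t)\big)\le\Phi(t-\tau)-\Phi(t)-\frac1{2\Lambda}\|W(t)-W(t-\tau)\|^2 .
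\]
The terms containing $\Phi$ contribute $\Gamma(-s)2^s\int e^{-2t}\Phi\dd t\le C$ to \eqref{eq:plancherel}. Integrating \eqref{eq:freq} in $\omega$, we conclude that
\begin{equation}\label{eq:higher}
\int_\R|z|^{\beta+s}\|\hat U\|^2\dd\omega+\int_0^\infty\!\!\int_\R e^{-2t}\frac{\|W(t)-W(t-\tau)\|^2}{\tau^{1+s}}\dd t\dd\tau\le C_s .
\end{equation}

\subsubsection*{Step (iii): Passage to the limit}
We restore the index $N$. By \eqref{eq:energy}, a subsequence satisfies $U_N\rightharpoonup U$ in $L^2(e^{-t}\dd t;V)$ and $S_N\rightharpoonup\bar S$ in $L^2(e^{-t}\dd t;L^2)$. On the line $\re z=1$, the transforms $\hat U_N(z)$ are uniformly bounded and converge weakly in $V$, hence strongly in $H$. Thus $z^2\hat j\,\hat U+B^*\hat{\bar S}=\eta$. Estimate \eqref{eq:higher} controls large frequencies uniformly in $N$, so that, with $W=BU$,
\[
\int e^{-2t}(S_N,W_N)\dd t=\frac1{2\pi}\int_\R\big[(\eta,\hat U_N)-z^2\hat j\,\|\hat U_N\|^2\big]\dd\omega\longrightarrow\int e^{-2t}(\bar S,W)\dd t .
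\]
Put $S=\sigma(Bu_0+W)-\sigma_0$. Strong monotonicity of $\sigma$ now gives
\[
\int e^{-2t}\|W_N-W\|^2\dd t\le\int e^{-2t}(S_N-S,W_N-W)\dd t\longrightarrow0 .
\]
Hence $\bar S=S$, and $u=u_0+U$ satisfies \eqref{eq:weak}. By \eqref{eq:higher} and Fatou's lemma, $U\in\cU$.

\subsubsection*{Step (iv): Weak--strong uniqueness}
Let $u$ be any solution. Extend $u$ and $\bar u$ by $u_0$ to $t<0$ and put $Z=u-\bar u$. Then
\[
\cD_jZ_t+B^*\big(\sigma(Bu)-\sigma(B\bar u)\big)=0\qquad\text{on }(-\infty,T).
\]
The function $R(t,x,\xi)=F(B\bar u+\xi)-F(B\bar u)-\sigma(B\bar u)\cdot\xi$ is convex in $\xi$. It satisfies $R\ge\frac12|\xi|^2$ and $|R_t|\le C|\xi|^2$. With $\cR(t)=\int_\Omega R(t,x,BZ)\dd x$, it follows that
\[
\big(\sigma(Bu)-\sigma(B\bar u),\partial^\tau BZ\big)\ge\partial^\tau\cR-C\cR(\cdot-\tau).
\]
We test the equation with $\chi\,\partial^\tau Z$, where $0\le\chi\in C_c^\infty(-\infty,T)$. Since $\partial^\tau Z\to Z_t$ in $H^{(1-\alpha)/2}_\loc$, we obtain
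\[
\langle\cD_jZ_t,\chi Z_t\rangle-\int\chi'\cR\dd t\le C\int\chi\cR\dd t .
\]
For $t\ge0$, choose $\chi=e^{-(C+1)t}\chi_0$ with $\chi_0$ non-increasing. The first term is then non-negative by \eqref{eq:coercive}. Hence $\int\chi\cR\dd t\le0$, and $Z=0$ on $(0,T)$.
\end{proof}

\subsection{Compactness of rescaled solutions}
Fix $\delta\in(0,\delta_0)$ and $\varphi_0\in C_c^\infty(B_1)$ with $\int\varphi_0=1$. We allow the order to vary, so that the following lemma also serves for Theorem \ref{th:full}.

Let $\alpha_n\in(0,1)$ converge to $\alpha\in(0,1]$, and let $R_n\to\infty$. Put $\gamma_n=1-\alpha_n/2$ and $T_n=R_n^{1/\gamma_n}$, and let $Q^n_R$ be the cylinders defined with $\gamma_n$. Assume the following, with $C_0$ independent of $n$.
\begin{enumerate}[(H1)]
\item The kernels $J_n\in C^2(0,\infty)$ are non-increasing and vanish for $t\ge T_n/2$. They converge pointwise to $j_\alpha$, and $|J_n^{(i)}(t)|\le C_0t^{\alpha_n-1-i}$ for $i=0,1,2$.
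\item The functions $G_n$ are given by \eqref{eq:G}, all in the same case, with energies $F_n$ that satisfy Assumption \ref{as:law} for $\lambda=1$ and a fixed $\Lambda$.
\item We have $u_n\in H^1(Q^n_{R_n})$ and $\partial_tu_n\in H^{(1-\alpha_n)/2}(-T_n,T_n;L^2(B_{R_n}))$. In case (P), $\nabla u_n$ is symmetric. Moreover,
\[
\cL_{J_n}u_n=\dv DG_n(\nabla u_n)+h_n\qquad\text{for }|t|<T_n/2,\ |x|<R_n,
\]
where $h_n\to0$ in $L^2_\loc$.
\item $\fint_{Q^n_R}|\nabla u_n|^2\le C_0R^{2\delta}$ for $1\le R\le R_n$.
\end{enumerate}

\begin{lemma}\label{le:compact}
Along a subsequence, $DG_n\to DG$ locally uniformly and $\nabla u_n\to\nabla u$ strongly in $L^2_\loc(\R^{1+d})$. The limit $u\in H^1_\loc(\R^{1+d})$ satisfies $\int u\varphi_0\dd x=0$ and
\begin{equation}\label{eq:growth}
\fint_{Q_R}|\nabla u|^2\le C_0R^{2\delta}\qquad\text{for }R\ge1 .
\end{equation}
There is $c\in L^2_\loc(\R)$ such that, for all $\phi\in C_c^\infty(\R^{1+d})$,
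\begin{equation}\label{eq:limit}
\iint\big[u\cdot\cL^*\phi+DG(\nabla u)\cdot\nabla\phi-c(t)\cdot\phi\big]=0,\qquad \cL^*\phi(t)=\int_0^\infty j_\alpha(\tau)\phi_{tt}(t+\tau)\dd\tau .
\end{equation}
\end{lemma}
For $\alpha=1$ we have $\cL^*\phi=-\phi_t$, so \eqref{eq:limit} is then a parabolic equation.

\begin{proof}
Fix $L\ge1$ and let $n$ be large. Constants may depend on $L$, but not on $n$. Put $\underline\alpha=\inf_n\alpha_n>0$.

\subsubsection*{Step (i): The distant history}
We subtract $\int u_n\varphi_0\dd x$ from $u_n$. This adds the term
\[
c_n(t)=\int\big[DG_n(\nabla u_n)\nabla\varphi_0-h_n\varphi_0\big]\dd x
\]
to the right-hand side of the equation, and $c_n$ is bounded in $L^2_\loc(\R)$. We apply Poincar\'e's inequality and (H4) with $R=\max\{2L,T^{\gamma_n}\}$. For $1\le T\le T_n$ this gives
\[
\int_{-T}^T\|u_n(t)\|^2_{H^1(B_{2L})}\dd t\le CT^{1+\gamma_n(d+2\delta)} .
\]
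Since $d/2+\delta\le7/4$, the Cauchy--Schwarz inequality bounds the integral of the norm itself by $CT^{1+7\gamma_n/4}$. Summing over dyadic intervals, we get
\begin{equation}\label{eq:tail}
\int_{T<|t|<T_n}|t|^{-1-2\gamma_n}\|u_n(t)\|_{H^1(B_{2L})}\dd t\le CT^{-1/8}.
\end{equation}

Write $v_n=\partial_tu_n$. For $0<\tau\le1$ put $J_n^\tau=(J_n-J_n(\tau))_+$. Differentiating the kernel $J_n-J_n^\tau$ twice gives
\begin{equation}\label{eq:split}
\begin{aligned}
\cL_{J_n}u_n&=\cD_{J_n^\tau}v_n+J_n(\tau)v_n+e_n^\tau,\\
e_n^\tau(t)&=J_n'(\tau)u_n(t-\tau)+\int_\tau^\infty J_n''(t')u_n(t-t')\dd t' .
\end{aligned}
\end{equation}
By (H1) we have $|J_n''(t)|\le C_0t^{-1-2\gamma_n}$ and $J_n(\tau)\ge J_n(1)\ge c>0$. Together with \eqref{eq:tail}, the bounds in (H1) yield
\begin{equation}\label{eq:remainder}
\|e_n^\tau\|_{L^2((-2L,2L)\times B_{2L})}\le C\tau^{-2}.
\end{equation}

\subsubsection*{Step (ii): A local bound for the velocity}
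Let $\varphi\in C_c^\infty(B_{2L};[0,1])$ equal one on $B_L$, and put $\Psi(a)=\int_{-a}^a\|\varphi v_n\|^2\dd t$. Given $L\le a<a'\le2L$, choose a cut-off $\chi(t)$ that equals one on $[-a,a]$, is supported in $|t|<(a+a')/2$, and satisfies $|\chi'|\le4/(a'-a)$. Put $\psi=\chi\varphi^2$.

We test the equation with $\psi\,\partial^\varepsilon u_n$. By convexity,
\[
DG_n(\nabla u_n)\cdot\partial^\varepsilon\nabla u_n\ge\partial^\varepsilon\big[G_n(\nabla u_n)\big].
\]
The time regularity in (H3) allows us to let $\varepsilon\to0$. Using \eqref{eq:split}, we obtain
\begin{multline*}
\langle\cD_{J_n^\tau}(\varphi v_n),\chi\varphi v_n\rangle+J_n(\tau)\iint\psi|v_n|^2\\
\le\iint\psi_t\,G_n(\nabla u_n)+\iint\chi\varphi|v_n|\Big(2|\nabla\varphi||DG_n(\nabla u_n)|+\varphi|h_n+c_n-e_n^\tau|\Big).
\end{multline*}
Note that $\|J_n^\tau\|_{L^1}\le C\tau^{\underline\alpha}$. If $\tau\le(a'-a)/2$, then \eqref{eq:coercive} and \eqref{eq:remainder} give
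\[
\Psi(a)\le C\,\frac{\tau^{\underline\alpha}\Psi(a')+1}{a'-a}+C\tau^{-2}\Psi(a')^{1/2}.
\]
Choose $\tau^{\underline\alpha}=\theta(a'-a)$ with a small constant $\theta>0$. Then
\[
\Psi(a)\le\tfrac12\Psi(a')+C(a'-a)^{-4/\underline\alpha},
\]
and (F2) gives $\Psi(L)\le C$. Hence $u_n$ is bounded in $H^1_\loc(\R^{1+d})$.

\subsubsection*{Step (iii): Strong convergence}
Along a subsequence, $u_n\to u$ weakly in $H^1_\loc$ and strongly in $L^2_\loc$, and $c_n\rightharpoonup c$ in $L^2_\loc$. By the Arzel\`a--Ascoli theorem we may assume that $DG_n\to DG$ locally uniformly.

The functions $\phi_n=\psi(u_n-u)$ are bounded in $H^1$ and tend to zero in $L^2$. We have $\langle\cD_{J_n^\tau}v_n,\phi_n\rangle=-\langle J_n^\tau*v_n,\partial_t\phi_n\rangle$, so \eqref{eq:split} gives
\[
|\langle\cL_{J_n}u_n,\phi_n\rangle|\le C\tau^{\underline\alpha}+C_\tau\|\phi_n\|_{L^2}.
\]
Since $\tau$ is arbitrary, the left-hand side tends to zero. Testing the equation with $\phi_n$ therefore shows that $\iint\psi\,DG_n(\nabla u_n)\cdot\nabla(u_n-u)\to0$. Also $DG_n(\nabla u)\to DG(\nabla u)$ in $L^2_\loc$, by dominated convergence. It follows that
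\[
\iint\psi|\nabla(u_n-u)|^2\le\iint\psi\big(DG_n(\nabla u_n)-DG_n(\nabla u)\big)\cdot\nabla(u_n-u)\longrightarrow0 .
\]

\subsubsection*{Step (iv): The limit equation}
Let $\phi\in C_c^\infty$. By (H1), the functions $\int_0^\infty J_n(\tau)\phi_{tt}(t+\tau)\dd\tau$ converge pointwise to $\cL^*\phi$. They are bounded by $C_\phi(1+|t|)^{-1-2\gamma_n}$, as two integrations by parts show for large negative $t$. Estimate \eqref{eq:tail} thus permits passage to the limit in the memory term, which proves \eqref{eq:limit}. The bound \eqref{eq:growth} follows from (H4).
\end{proof}

\subsection{Liouville theorems}
\begin{lemma}\label{le:liouville}
The limit in Lemma \ref{le:compact} has constant gradient in each of the following cases:
\begin{enumerate}[(a)]
\item $\alpha=1$;
\item $\nabla u$ is independent of $t$;
\item $\alpha<1$ and $G$ is quadratic.
\end{enumerate}
\end{lemma}
\begin{proof}
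For $\alpha<1$ the operator $\cL^*$ has Fourier symbol $(-i\omega)^\beta$, and $|\cL^*\phi|\le C_\phi(1+|t|)^{-1-\beta}$. Since $\beta>1$, it follows that
\begin{equation}\label{eq:moments}
\int\cL^*\phi\dd t=\int t\,\cL^*\phi\dd t=0 .
\end{equation}

\emph{Cases (a) and (b).} In case (b), the normalization $\int u\varphi_0\dd x=0$ makes $u$ itself independent of $t$. In both cases, therefore,
\[
u_t=\dv DG(\nabla u)+c(t),
\]
and \eqref{eq:growth} holds on the standard parabolic cylinders.

In case (S), each spatial difference quotient $Y$ of $u$ solves $Y_t=\dv(a\nabla Y)$ with $I\le a\le\Lambda I$. For $a$ one may take a weak-$\star$ limit of the averages of $D^2F_n$ along the segment joining the two values of $\nabla u$. By (F1), $Y$ is constant, and hence so is $\nabla u$.

In case (P), let $\sigma=\lim DF_n$, $w=\dv u$ and $p=\sigma(w)$. Then $\nabla p=u_t-c\in L^2_\loc$. As $\sigma$ is bi-Lipschitz, we have $\nabla p=a\nabla w$ with $1\le a\le\Lambda$, and $w_t=\dv(a\nabla w)$. By (F1), $w$ is constant. Consequently $\partial_t\nabla u=0$ and $\Delta u=\nabla w=0$. Thus $\nabla u$ is harmonic with sublinear growth, and so it is constant.

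\emph{Case (c).} Let $\bA=D^2G$ and $Y=\partial_{x_i}u$. By \eqref{eq:limit},
\begin{equation}\label{eq:linear}
\iint Y\cdot\big(\cL^*\phi-\dv(\bA\nabla\phi)\big)=0 .
\end{equation}
By \eqref{eq:growth}, the integral of $|Y|$ over $(-T,T)\times B_L$ is at most $CL^5T^{1+7\gamma/4}$ for $L,T\ge1$. Hence $Y(1+|t|)^{-1-\beta}(1+|x|)^{-6}$ is integrable, and \eqref{eq:linear} extends to all Schwartz functions $\phi$.

The operator in \eqref{eq:linear} has symbol $(-i\omega)^\beta+\bA(\xi)$, where $\bA(\xi)$ is real and symmetric. For $\omega\ne0$ this symbol is smooth and invertible, because $(-i\omega)^\beta$ is not real. The Fourier transform of $Y$ is therefore supported in $\{\omega=0\}$. It has finite order, so $Y$ is a polynomial in $t$, say $Y=\sum_lt^lY_l(x)$. From \eqref{eq:growth} we get
\[
\int_{B_R}|Y_l|^2\dd x\le CR^{d+2\delta-2l/\gamma}.
\]
For $l\ge2$ the exponent is negative, so $Y_l=0$. By \eqref{eq:moments}, $Y_0$ and $Y_1$ solve the constant-coefficient elliptic system $\dv(\bA\nabla Y_l)=0$. The interior estimates for this system and the bound above show that $Y_0$ is constant and $Y_1=0$.
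\end{proof}

\subsection{The singular set}\label{se:singular}
Let $u$ be a solution and let $X_0\in(0,\infty)\times\Omega$. Choose $r_0\le1$ such that $Q_{2r_0}(X_0)$ is compactly contained in $(0,\infty)\times\Omega$. Fix a smooth non-increasing function $\zeta$ with $\zeta=1$ on $[0,\frac12]$ and $\zeta=0$ on $[1,\infty)$. Put $J(t)=j(t)\zeta(t/\tau_0)$, where $\tau_0\le r_0^{1/\gamma}/2$. If $\tau_0$ is small enough, Lemma \ref{le:resolvent} gives
\[
|J^{(i)}(t)|\le C_0t^{\alpha-1-i}\qquad(i=0,1,2)
\]
with an absolute constant $C_0$. Equation \eqref{eq:common} becomes
\[
\cL_Ju=\dv DG(\nabla u)+\tilde h,\qquad \tilde h=h-(j-J)''*(u-u_0).
\]
Since $H^1\subset L^6$, the function $\tilde h$ belongs to $L^\infty_tL^6_x$ on $Q_{2r_0}(X_0)$.

For $X\in Q_{r_0}(X_0)$ and $0<r\le r_0$, let $A(X,r)$ be the mean of $\nabla u$ over $Q_r(X)$, and define
\[
E(X,r)=\Big(\fint_{Q_r(X)}|\nabla u-A(X,r)|^2\Big)^{1/2},\qquad M(X,r)=\max_{r\le R\le r_0}R^{-\delta}E(X,R).
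\]
Both functions are continuous. We call $(X,r)$ \emph{extremal} if $r^{-\delta}E(X,r)=M(X,r)\ge1$.

Let $(X_n,r_n)$ be extremal with $r_n\to0$. Write $X_n=(t_n,x_n)$, $E_n=E(X_n,r_n)$, $A_n=A(X_n,r_n)$, $\ell_n=r_n^{1/\gamma}$ and $R_n=r_0/r_n$. Set
\begin{equation}\label{eq:rescale}
\begin{gathered}
u_n(t,x)=\frac{u(t_n+\ell_nt,x_n+r_nx)-r_nA_nx}{r_nE_n},\qquad J_n(t)=\ell_n^{1-\alpha}J(\ell_nt),\\
G_n(A)=E_n^{-2}\big[G(A_n+E_nA)-G(A_n)-E_nDG(A_n)\cdot A\big].
\end{gathered}
\end{equation}
Then (H1) holds by Lemma \ref{le:resolvent}, and (H2) is immediate. The equation in (H3) holds with $h_n=r_nE_n^{-1}\tilde h(t_n+\ell_nt,x_n+r_nx)$. Since $E_n\ge r_n^\delta$,
\[
\|h_n\|_{L^\infty_tL^6_x}\le Cr_n^{1-\delta-d/6}\longrightarrow0 .
\]
By extremality, the $L^2$ mean oscillation of $\nabla u_n$ over $Q_R$ is at most $R^\delta$ for $1\le R\le R_n$. Comparing the means over dyadic cylinders gives (H4), with a constant that depends only on $\delta$. Finally, $\fint_{Q_1}\nabla u_n=0$ and $\fint_{Q_1}|\nabla u_n|^2=1$. By the strong convergence in Lemma \ref{le:compact},
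\begin{equation}\label{eq:nonconstant}
\text{the limit of $\nabla u_n$ is not constant.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:partial}]
We derive a regularity criterion and then estimate the set on which it fails.

\subsubsection*{Step (i): A regularity criterion}
There is $\varepsilon>0$ such that $E(X,r)>\varepsilon$ for all extremal pairs. Otherwise there would be extremal pairs with $r_n^\delta\le E_n\to0$. The Lipschitz constant of $D^2G_n$ is $O(E_n)$, so the limit energy would be quadratic. Lemma \ref{le:liouville}(c) would then contradict \eqref{eq:nonconstant}.

Suppose now that $\sup_rM(X_0,r)<K$ for some $K>1$. Choose $r_1\le r_0$ with $Kr_1^\delta\le\varepsilon$. By continuity, $M(X,r_1)<K$ for $X$ near $X_0$. For such $X$ we claim that $E(X,r)<Kr^\delta$ for all $r\le r_0$. If not, take the largest $r$ with $E(X,r)=Kr^\delta$. Then $r<r_1$, so $(X,r)$ is extremal and $E(X,r)\le\varepsilon$, which is impossible. By (F3), $X_0$ is regular.

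Consequently, if $X_0\in\cS$, there are extremal pairs $(X_0,r_n)$ with
\begin{equation}\label{eq:radii}
r_n\to0,\qquad r_n^{-\delta}E(X_0,r_n)\to\infty .
\end{equation}

\subsubsection*{Step (ii): The dimension estimate}
Fix $s\in(1,1+\alpha)$. Since $u-u_0\in\cU$, the measure
\[
\mathrm{d}\mu=\Big(\int_{|t-t'|<1}\frac{|\nabla u(t,x)-\nabla u(t',x)|^2}{|t-t'|^{1+s}}\dd t'\Big)\dd t\dd x
\]
is locally finite. Let $N(r)$ be the mean of $|\nabla u(t,x)-\nabla u(t',x)|^2$ over all $t,t',x$ with $(t,x),(t',x)\in Q_r(X_0)$. For small $r$,
\[
N(r)\le Cr^{(s-1)/\gamma-d}\,\mu(Q_r(X_0)).
\]
Put $\nu=d-(s-1)/\gamma+2\delta$. Suppose that $X_0\in\cS$ and $\mu(Q_r(X_0))=O(r^\nu)$. Then $N(r)=O(r^{2\delta})$, so $N(r_n)/E_n^2\to0$ along the radii in \eqref{eq:radii}. The limit of $\nabla u_n$ is then independent of time, and Lemma \ref{le:liouville}(b) contradicts \eqref{eq:nonconstant}. Hence
\[
\limsup_{r\to0}r^{-\nu}\mu(Q_r(X))=\infty\qquad\text{for every }X\in\cS .
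\]
If $\nu\le0$, this forces $\cS=\emptyset$. If $\nu>0$, the Vitali covering lemma shows that $\cS$ has zero $\nu$-dimensional Hausdorff measure. Letting $s\uparrow1+\alpha$ and $\delta\downarrow0$ gives $\dim\cS\le d-\alpha/\gamma$, which is \eqref{eq:dim}. At small distances the Euclidean metric is bounded by a multiple of the anisotropic one, so the Euclidean bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:full}]
Fix $d$, $\Lambda$ and $\delta<\delta_0(d,\Lambda)$. Suppose that the first assertion fails. Then there are problems of orders $\alpha_n\to1$, all of the same case, each of which has a solution with a singular point.

We apply the construction above to the $n$-th solution at its singular point. By \eqref{eq:radii}, there are arbitrarily small extremal radii. We choose one so small that the rescaled objects \eqref{eq:rescale} satisfy
\[
R_n\ge n,\qquad\|h_n\|_{L^\infty_tL^6_x}\le\frac1n,\qquad|J_n-j_{\alpha_n}|\le\frac1n\quad\text{on }[1/n,n].
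\]
The constants in (H1) and (H4) do not depend on the problem, so Lemma \ref{le:compact} applies with $\alpha=1$. The limit gradient has mean zero and mean square one on $Q_1$. This contradicts Lemma \ref{le:liouville}(a).

The assertion on the torus is proved in Appendix \ref{app:smooth}.
\end{proof}

\section{Formation of a point singularity}\label{se:blowup}
We look for a stress of the form $\sigma(\xi)=a\xi+\vartheta(|\xi|)\xi/|\xi|$ with $0<a\le1$. We prescribe the nonlinear part of the stress as a self-similar field and solve a \emph{linear} equation for $u$. We then read off $\vartheta$ from the resulting strain. This works if the strain is monotone wherever the prescribed stress varies and does not return to those values elsewhere. We verify both conditions for small $\alpha$ and $a$.

\begin{proof}[Proof of Theorem \ref{th:blowup}]
Here $j=j_\alpha$, and we write $\cL=\cL_j$. We work on $t\le0$ and place the singularity at the origin. In this proof, time convolutions act on functions that vanish for $t\le-2$.

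\subsubsection*{Step (i): The linear solution operator}
There is a rotation-invariant probability measure $\mathfrak m$ on $\R^d$, independent of $a$ and with finite moments of all orders, such that
\begin{equation}\label{eq:fundamental}
\cE y(t,x)=\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}\int y\big(t-\tau,x-\sqrt a\,\tau^\gamma\eta\big)\dd\mathfrak m(\eta)\dd\tau
\end{equation}
is convolution with the causal fundamental solution of $\cL-a\Delta$. This is the subordination principle \cite[Ch.~4]{Pr}, which we recall.

Let $\eta_0$ be the projection to $\R^d$ of a uniformly distributed point of the unit sphere in $\R^3$. Its characteristic function is $\sin|\xi|/|\xi|$. Let $\mathsf S>0$ be an independent stable random variable with $\mathbb Ee^{-z\mathsf S}=e^{-z^\gamma}$. It satisfies $\mathbb E\,\mathsf S^{-m}=\Gamma(1+m/\gamma)/\Gamma(1+m)$ for all $m>0$. Then
\[
\frac1{z^\beta+a|\xi|^2}=\int_0^\infty e^{-rz^\gamma}\frac{\sin(\sqrt a\,r|\xi|)}{\sqrt a\,|\xi|}\dd r=\mathbb E\int_0^\infty r\,e^{-zr^{1/\gamma}\mathsf S}e^{-i\sqrt a\,r\,\xi\cdot\eta_0}\dd r .
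\]
The substitution $\tau=r^{1/\gamma}\mathsf S$ gives \eqref{eq:fundamental} with $\int\phi\dd\mathfrak m=\gamma\Gamma(\beta)\,\mathbb E[\mathsf S^{-\beta}\phi(\mathsf S^{-\gamma}\eta_0)]$.

\subsubsection*{Step (ii): A self-similar strain}
Fix a smooth, odd, non-decreasing function $\Theta$ that equals $\rho^3$ near $\rho=0$ and is constant on $[1,\infty)$. Put
\[
\Xi(\rho)=\Theta'(\rho)+(d-1)\,\Theta(\rho)/\rho .
\]
This function is smooth and even. It equals $(d+2)\rho^2$ near $0$ and is a multiple of $1/\rho$ for $\rho\ge1$. Since $d\ge2$, it is \emph{strictly positive} for all $\rho>0$. For $t<0$ define
\[
q(t,x)=\dv\Big[\Theta\Big(\frac{|x|}{|t|^\gamma}\Big)\frac x{|x|}\Big]=|t|^{-\gamma}\,\Xi\Big(\frac{|x|}{|t|^\gamma}\Big).
\]
Then $q$ extends smoothly to $\mathcal N=\{t\le0\}\setminus\{(0,0)\}$. With $\varrho(t,x)=|t|^\gamma+|x|$, homogeneity gives $|\partial_t^i\nabla^lq|\le C\varrho^{-1-l-i/\gamma}$.

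Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le-2$ and $\chi=1$ for $t\ge-1$. Put $u_1=\cE(\chi q)$. We have
\[
\varrho\big(t-\tau,x-\sqrt a\,\tau^\gamma\eta\big)\ge\frac{c\,(\varrho(t,x)+\tau^\gamma)}{1+|\eta|}.
\]
Since $\mathfrak m$ has all moments, we may differentiate under the integral. Thus $u_1$ is smooth on $\mathcal N$, vanishes for $t\le-2$, and satisfies $(\cL-a\Delta)u_1=\chi q$.

Next consider $\cE\nabla((1-\chi)q)$, with the integral over $\eta$ taken first. That inner integral is odd in $x$, so it is bounded by $C|x|(1+\tau)^{-3\gamma}$. All its derivatives of positive order in $(t,x)$ are bounded by constant multiples of $(1+\tau)^{-3\gamma}$. These bounds are integrable against $\tau^{\beta-1}$. The field is therefore smooth on $\{t\le0\}$. It is curl-free, so it equals $\nabla u_2$ for some $u_2\in C^\infty(\{t\le0\})$.

Put $u_*=u_1+u_2$. Then $\nabla u_*=\cE\nabla q$. By scaling and rotation invariance,
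\begin{equation}\label{eq:profile}
\nabla u_*(t,x)=W_a\Big(\frac{|x|}{|t|^\gamma}\Big)\frac x{|x|},
\end{equation}
where $W_a$ is smooth and odd. Write $\tilde\Xi(x)=\Xi(|x|)$. Evaluating at $t=-1$, we find
\begin{equation}\label{eq:Wa}
\begin{gathered}
W_a(\rho)=\frac1{\Gamma(\beta)}\int_0^\infty\frac{\tau^{\beta-1}}{(1+\tau)^\beta}\,K_{\varepsilon(\tau)}\Big(\frac\rho{(1+\tau)^\gamma}\Big)\dd\tau,\\
K_\varepsilon(y)=\int\partial_1\tilde\Xi(ye_1-\varepsilon\eta)\dd\mathfrak m(\eta),\qquad\varepsilon(\tau)=\sqrt a\Big(\frac\tau{1+\tau}\Big)^\gamma .
\end{gathered}
\end{equation}

\subsubsection*{Step (iii): Monotonicity of the profile}
Formula \eqref{eq:Wa} also makes sense for $a=0$, where $K_0=\Xi'$. The substitution $\theta=(1+\tau)^{-\gamma}$ gives
\[
W_0(\rho)=\int_0^1\omega_\alpha(\theta)\,\Xi'(\rho\theta)\frac{\dd\theta}\theta,\qquad\omega_\alpha(\theta)=\frac{(1-\theta^{1/\gamma})^{\beta-1}}{\gamma\,\Gamma(\beta)} .
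\]
As $\alpha\to0$, we have $\omega_\alpha(\theta)\to1-\theta$ uniformly. The function $\Xi'(y)/y$ is integrable and $\Xi''$ is bounded. Hence $W_0$ and $W_0'$ converge uniformly on $\R$ to a bounded function $W_*$ and its derivative. By Taylor's formula,
\[
W_*'(\rho)=\int_0^1(1-\theta)\,\Xi''(\rho\theta)\dd\theta=\frac{\Xi(\rho)}{\rho^2}>0\qquad\text{for all }\rho,
\]
with the value $d+2$ at $\rho=0$. Consequently there is $\alpha_0>0$ such that, for $\alpha<\alpha_0$, the function $W=W_0$ satisfies
\begin{equation}\label{eq:monotone}
\min_{[-2,2]}W'>0,\qquad\inf_{[2,\infty)}W>W(1).
\end{equation}

Fix such an $\alpha$. We have $|\nabla^2\tilde\Xi|+|\nabla^3\tilde\Xi|\le C(1+|x|)^{-3}$, and $K_\varepsilon$ is odd. Using the moments of $\mathfrak m$, we obtain for $\varepsilon\le1$
\[
|K_\varepsilon'-K_0'|\le C\varepsilon,\qquad|K_\varepsilon(y)-K_0(y)|\le C\varepsilon\min\{|y|,|y|^{-3}\}.
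\]
The same substitution in \eqref{eq:Wa} now gives $|W_a-W_0|+|W_a'-W_0'|\le C\sqrt a$ on $\R$. We fix $a>0$ so small that $W=W_a$ also satisfies \eqref{eq:monotone}.

\subsubsection*{Step (iv): The material and the source}
Define $\vartheta=\Theta\circ(W|_{[-2,2]})^{-1}$ on $[-W(2),W(2)]$. It is constant near both endpoints, and we extend it by these constants. Then $\vartheta$ is smooth, odd and non-decreasing. By \eqref{eq:monotone}, we have $\vartheta(W(\rho))=\Theta(\rho)$ for \emph{all} $\rho\ge0$. Put
\[
F(\xi)=\frac a2|\xi|^2+\int_0^{|\xi|}\vartheta(r)\dd r .
\]
This function is smooth and has bounded third derivatives. The eigenvalues of $D^2F$ are $a+\vartheta'(|\xi|)$ and $a+\vartheta(|\xi|)/|\xi|$, so Assumption \ref{as:law} holds. By \eqref{eq:profile},
\begin{equation}\label{eq:design}
\dv\sigma(\nabla u_*)=a\Delta u_*+q .
\end{equation}

Let $\varphi\in C_c^\infty(\Omega)$ equal one near $0$, and put
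\[
\bar u=\chi\varphi u_*,\qquad h=\cL\bar u-\dv\sigma(\nabla\bar u).
\]
The history of a point of $\mathcal N$ lies in $\mathcal N$, so $h$ is smooth on $\mathcal N$. Near the origin, \eqref{eq:design} gives $h=(\cL-a\Delta)(\bar u-u_1)$. For $x$ near $0$, the function
\[
\bar u-u_1=(\chi-1)u_1+\chi u_2
\]
is smooth for all $t\le0$ and vanishes for $t\le-2$. Hence $h$ is smooth at the origin as well.

The source $g=k*h_t$ is therefore smooth on $\{t\le0\}$. It is supported in $[-2,0]\times\operatorname{supp}\varphi$ and satisfies $j*g=h$. We extend $g$ to a smooth compactly supported function and translate time by $T=3$. Then $\bar u$ solves \eqref{eq:weak} on $(0,T)$ with zero initial data, and it is smooth for $t<T$. By Theorem \ref{th:exist}, every solution equals $\bar u$ on $[0,T)$, and also at $t=T$ by continuity in $V$.

Finally, $W$ is bounded, and $W_\infty=\lim_{\rho\to\infty}W(\rho)$ exists because $u_*$ is smooth on $\mathcal N$. By \eqref{eq:monotone}, $W_\infty>W(1)>0$. The remaining assertions follow from \eqref{eq:profile}.
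\end{proof}

\section{Conclusion}
For uniformly convex energies in up to three dimensions, fractional damping of any order prevents shock fronts, whatever the size of the data. If the order is close to one, it prevents all interior singularities. If the order is close to zero, focusing can still create a point singularity. In particular, global regularity fails for scalar quasilinear diffusion-wave equations in two and three dimensions.

Several questions remain open. The singular solution is constructed for shear waves and the pure Abel kernel. We do not know whether it persists for $k=c^2+\cK$ with $c\ne0$, nor whether pressure waves satisfying Assumption \ref{as:law} can become singular. The thresholds $\alpha_0$ and $\alpha_1$ are not explicit, and we do not claim that \eqref{eq:dim} is sharp. We also do not address regularity at the boundary, or the behaviour of \eqref{eq:west} when $1-2\kappa p$ tends to zero or to infinity.

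\appendix
\section{Proof of Lemmas \ref{le:resolvent} and \ref{le:coercive}}\label{app:kernel}
\begin{proof}[Proof of Lemma \ref{le:resolvent}]
By \cite[Ch.~5, Thm.~5.4]{GLS}, the resolvent of the first kind of $k$ is the sum of a point mass at $0$ and a completely monotone function $j$. Its Laplace transform is $1/(z\hat k(z))$, which is asymptotic to $z^{-\alpha}$ as $z\to+\infty$. The point mass therefore vanishes. Karamata's Tauberian theorem for monotone densities gives $j(t)\sim j_\alpha(t)$ as $t\to0$.

By Bernstein's theorem, $j$ is the Laplace transform of a positive measure. Hence $j$ is holomorphic in $\re t>0$, with $|j(t)|\le j(\re t)$. Likewise, $\hat j$ is holomorphic in $|\arg z|<3\pi/4$, with $|\hat j(z)|\le C\hat j(|z|)$. As $\ell\to0$, the functions $\ell^{1-\alpha}j(\ell t)$ and $\ell^{-\alpha}\hat j(z/\ell)$ are thus locally bounded. On the positive axis they converge to $j_\alpha(t)$ and $z^{-\alpha}$. By Vitali's theorem they converge locally uniformly with all derivatives, which gives the remaining claims.
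\end{proof}

\begin{proof}[Proof of Lemma \ref{le:coercive}]
For $y\in W^{1,1}_\loc$ and a.e.\ $t$,
\[
\cD_Jy(t)=J(\infty)y(t)+\int_0^\infty\big(y(t)-y(t-\tau)\big)|J'(\tau)|\dd\tau .
\]
The pointwise inequality follows from $2(y_1,y_1-y_2)\ge\|y_1\|^2-\|y_2\|^2$. Multiplying it by $\chi$ and integrating by parts gives \eqref{eq:coercive} for smooth $y$. The formula also shows that the symbol of $\cD_J$ is bounded by $C(1+|\omega|)^{1-\alpha}$. This gives the mapping property, and \eqref{eq:coercive} extends by density.
\end{proof}

\section{Smoothness on the torus}\label{app:smooth}
We need a maximal regularity estimate of the kind studied in \cite{En96,Pr}.

\begin{lemma}\label{le:linear}
Let $\Omega$ be a torus, $1<q<\infty$ and $T>0$. Let $\bA$ be continuous and symmetric on $[0,T]\times\Omega$, with $I\le\bA\le d\Lambda I$. Suppose that $Y\in L^q(0,T;W^{1,q})$ and $\phi,\phi_0\in L^q((0,T)\times\Omega)$, all extended by zero to $t<0$, satisfy
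\[
\partial_t^2(j*Y)=\dv(\bA\nabla Y+\phi)+\phi_0\qquad\text{on }(-\infty,T)\times\Omega .
\]
Then $\|Y\|_{L^q}+\|\nabla Y\|_{L^q}\le C(\|\phi\|_{L^q}+\|\phi_0\|_{L^q})$. The constant depends on $\bA$ only through $\Lambda$ and a modulus of continuity.
\end{lemma}
\begin{proof}
First let $\bA$ be constant and let $Y$ have compact spatial support in $\R^d$. Put
\[
m=\big(z^2\hat j(z)+\bA(\xi)\big)^{-1},\qquad z=\varsigma+i\omega .
\]
For large $\varsigma$, Lemma \ref{le:resolvent} gives $|\arg(z^2\hat j)|\le\pi-c$. Hence $|m|\le C(|z|^\beta+|\xi|^2)^{-1}$. The same bound holds after applying any product of distinct operators among $\omega\partial_\omega$ and $\xi_i\partial_{\xi_i}$. The Marcinkiewicz multiplier theorem yields
\begin{equation}\label{eq:marcin}
\varsigma^\gamma\|Y\|_\varsigma+\|\nabla Y\|_\varsigma\le C\big(\|\phi\|_\varsigma+\varsigma^{-\gamma}\|\phi_0\|_\varsigma\big),\qquad\|y\|_\varsigma=\|e^{-\varsigma t}y\|_{L^q},
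\end{equation}
with $C$ independent of $\varsigma$. After a Fourier transform in $x$, the equation is a linear Volterra equation. Its solution is thus unique and depends causally on the data, so \eqref{eq:marcin} holds on every interval $(0,T')$.

If $\bA=\bA(x)$, we freeze the coefficients on the supports of a fine partition of unity. The commutators contribute at most $C(\|Y\|_\varsigma+\varsigma^{-\gamma}\|\nabla Y\|_\varsigma)$, in addition to data terms. They are absorbed for large $\varsigma$. This proves the lemma for time-independent coefficients, with a constant $C_1$ that is uniform in $T'\le T$.

In general, choose $0=t_0<\dots<t_n=T$ such that $|\bA(t,x)-\bA(t_i,x)|\le1/(2C_1)$ on $[t_i,t_{i+1}]$. Apply the previous case on $(0,t_{i+1})$ with the coefficients $\bA(t_i,\cdot)$. The error $(\bA-\bA(t_i,\cdot))\nabla Y$ is absorbed on $(t_i,t_{i+1})$, and on $(0,t_i)$ it is controlled by induction.
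\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{th:full}]
By Theorem \ref{th:exist}, $u$ vanishes for small $t$. Since $\cS=\emptyset$, the gradient $\nabla u$ is continuous on $\R\times\Omega$. Equation \eqref{eq:common} holds there with the smooth source $h=j*g$.

Fix $T>0$. We show by induction on $m$ that $u,\nabla u\in W^{m,q}((0,T)\times\Omega)$ for all $q<\infty$. A backward difference quotient $Y$ of $u$, in time or in space, solves the equation of Lemma \ref{le:linear} with $\phi=0$ and uniformly bounded $\phi_0$. Its coefficients are averages of $D^2G$ along segments between values of $\nabla u$, so they are equicontinuous. The lemma gives the claim for $m=1$.

Suppose that the claim holds for some $m\ge1$, and let $Y$ be a space--time derivative of $u$ of order $m$. Then $Y$ solves the equation of Lemma \ref{le:linear} with $\bA=D^2G(\nabla u)$. Here $\phi_0$ is smooth, and $\bA$ and $\phi$ belong to $W^{1,q}$ for all $q<\infty$. Applying the lemma to difference quotients of $Y$ proves the claim for $m+1$.

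Thus $u$ is smooth. Uniqueness follows from Theorem \ref{th:exist}.
\end{proof}
\end{document}
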